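# Finite-time breakdown of small and of generic smooth solutions for the rotating shallow-water equations in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotation stabilizes two-dimensional compressible flow. Without pressure, it yields global smooth solutions for an open set of sub-critical data. With pressure, it prolongs the life span, and it yields global solutions for small localized data of constant potential vorticity. We prove that in the presence of pressure no open set of global solutions survives. For all Rossby and Froude numbers and every $m\ge3$, the rotating shallow-water equations have compactly supported smooth data, arbitrarily small in $H^m(\mathbb R^2)$, whose solutions break down in finite time. The breakdown is stable, and consequently the data of global smooth solutions are nowhere dense in $H^m(\mathbb R^2)$. In our examples a weak circular jet guides a rotating gravity wave. The wave carries a sonic line, which compresses a tiny pulse exponentially until it breaks.

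## 1. Introduction and statement of main results

Pressure steepens smooth compressible flows into shocks, and the Coriolis force opposes this. Liu and Tadmor [LT] showed that rotation prevents breakdown for an open set of pressureless flows. Cheng and Tadmor [CT] restored the pressure and showed that dominant rotation postpones breakdown. This paper addresses the question left by these results: with pressure present, is there any open set of data, however close to rest, for which rotation prevents breakdown? In the whole plane the answer is negative.

The model is the rotating shallow-water (RSW) system,

$$
\partial_t h+\mathbf u\cdot\nabla h+\Big(\frac1\sigma+h\Big)\nabla\cdot\mathbf u=0,\qquad 
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\frac1\sigma\nabla h+\frac1\tau\mathbf u^\perp=0,\qquad x\in\mathbb R^2. \tag{1.1}
$$

Here $\sigma$ and $\tau$ are the Froude and Rossby numbers, and $\mathbf u^\perp=(-u^{(2)},u^{(1)})$. Take $t/\tau$ and $\sigma x/\tau$ as variables, and $1+\sigma h$ and $\sigma\mathbf u$ as unknowns. The system becomes

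$$
\partial_t h+\nabla\cdot(h\mathbf u)=0,\qquad \partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla h+\mathbf u^\perp=0. \tag{1.2}
$$

The results below therefore apply to (1.1) for every fixed $\sigma,\tau>0$. The potential vorticity $q=(1+\operatorname{curl}\mathbf u)/h$ is constant along particle paths.

For an integer $m\ge3$, let $\mathbb H^m$ be the set of $\mathbf U=(h,\mathbf u)$ with $(h-1,\mathbf u)\in H^m(\mathbb R^2)$ and $\inf h>0$. We use the standard local theory [Ka, Ma]. Each $\mathbf U_0\in\mathbb H^m$ has a unique solution on a maximal interval $[0,T^*)$. The solution depends continuously on the data and obeys the usual domain of dependence property. If $T^*<\infty$, then $\int_0^{T^*}|\nabla\mathbf U|_\infty\,dt=\infty$.

**Theorem 1.1 (Small data).** *Let $m\ge3$. For every sufficiently small $\epsilon$ with $1/\epsilon\in\mathbb N$, there are data with $(h_0-1,\mathbf u_0)\in C_c^\infty(\mathbb R^2)$ such that*

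$$
\|(h_0-1,\mathbf u_0)\|_{H^m}\le C_m\,\epsilon^{1/2},\qquad T^*\le C_m\,\epsilon^{-m-1}\ln(1/\epsilon).
$$

*The same bound on $T^*$ holds for all data in an $H^3$-neighborhood of $(h_0,\mathbf u_0)$.*

**Theorem 1.2 (Generic data).** *For every $m\ge3$, the set of data with $T^*<\infty$ contains an open dense subset of $\mathbb H^m$.*

The data of Theorem 1.1 are small in $C^1$, so they lie deep inside the sub-critical set of [LT]. Theorem 1.2 shows that no threshold condition which is open in $H^m(\mathbb R^2)$ can guarantee global regularity. This holds however small the parameter $\delta=\tau/\sigma^2$ of [CT] may be.

We construct the solutions by three successive approximations.

The first, in Section 2, is a circular jet of strength $\epsilon^2$, unit width and radius $R=\epsilon^{-3}$. Its Sobolev norms are of size $\epsilon^2R^{1/2}=\epsilon^{1/2}$. Yet it is strong enough to guide waves of length $\epsilon$ around the circle, and so it defeats dispersion.

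The second, in Section 3, adds a guided wave of amplitude $\epsilon^{m+2}$. We tune the jet so that, in the frame rotating with the wave, the flow crosses an arc $\Gamma$ orthogonally at the speed of sound. Characteristics converge to $\Gamma$ at a rate $\mu\approx\frac32\epsilon^{m+1}$.

The third, in Section 4, adds a short pulse next to $\Gamma$. Its amplitude and frequency both grow like $e^{\mu t}$, and its profile solves Burgers' equation.

The main difficulty is to keep the exact solution near this approximation for a time longer than $1/\mu$. The standard energy estimate allows growth at the shear rate $\epsilon^2$ of the jet, which is far larger than $\mu$. In Section 5 we construct energies which grow more slowly than the residual of the approximation. They rest on a separation of vortical and wave motions, carried out in the Appendix. Section 6 shows that the steepened pulse forces breakdown.

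We now describe earlier work. The life span proved in [CT], on the torus, is of order $\ln(1/\delta)$. Cheng and Xie [CX] proved global existence in the plane when $q\equiv1$ and the data are small in a weighted Sobolev norm. For general small data they bounded the life span from below. Whether vorticity leads to singularities is asked by Huang and Xie [HX], who proved breakdown under largeness conditions on certain moments of the data. Cheng, Qu and Xie [CQX] proved breakdown in one dimension for data which may have small gradients but have large higher derivatives. Chen and Xie [ChX] described two-dimensional shock formation from short pulses with large higher derivatives. None of these breakdown results applies to data that are small in a high Sobolev norm. Without rotation, breakdown of small solutions is well known; see [Si] and the recent work [KWYY]. The mechanism there is the slow decay of outgoing waves, which rotation removes.

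Several ideas used below are borrowed.

- The blue shift at a sonic line is familiar from acoustic analogues of black and white holes [Un, LKO].
- Exponential growth along trapped rays is known for linear waves with moving boundaries [PR].
- Maspero and Murgante [MM] used a small wave to generate resonant transport and Sobolev norm growth in a quasilinear model on the circle.
- We also use geometric optics for pulses [AR], the pseudo-energy of Arnold and Ripa [Ri], separation of time scales as in [Kr], the comparison of growth rates in [Gr], and the averaging argument of [Si].

Our data are spread over a large ring and are not small in the weighted norms of [CX]. We do not decide the small data problem in a fixed ball, and we do not describe the structure of the solution at time $T^*$.

*Notation.* We write $\|\cdot\|_k$ for the $H^k(\mathbb R^2)$ norm, $|\cdot|_\infty$ for the supremum norm, and $\partial$ for any space or time derivative. The relations $a\lesssim b$ and $a\lessapprox b$ mean $a\le Cb$ and $a\le\epsilon^{-C}b$. In both, $C$ depends only on $m$ and the number of derivatives involved. We set

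$$\lambda=\epsilon^{-L},\qquad N=10mL,$$

where the integer $L=L(m)$ is much larger than the finitely many exponents $C$ that occur. These exponents do not depend on $L$. Finally, $\epsilon$ is small depending on $m$ and $L$.

## 2. First approximation – the circular jet

In polar coordinates set

$$
R=\epsilon^{-3},\quad \Omega=1/R,\quad M=\epsilon^{-4},\quad y=r-R,\quad X=M(\theta-\Omega t),\quad \varrho=(1+\epsilon^3y)^{-1}.
$$

We seek flows of the form

$$
h=1+\epsilon^2\eta(X,y),\qquad \mathbf u=\epsilon^2u(X,y)\,e_\theta+\epsilon^3v(X,y)\,e_r, \tag{2.1}
$$

which are $2\pi$-periodic in $X$. For such flows, (1.2) is equivalent to

$$
v_X+u-\eta_y=\epsilon^2\varrho uv_X+\epsilon^4vv_y-\epsilon^5\varrho u^2, \tag{2.2a}
$$

$$
\eta_X-\varrho(hu)_X=\epsilon^2\varrho\,(hv/\varrho)_y, \tag{2.2b}
$$

$$
\varrho\big(\tfrac12u^2+\eta u\big)_X+v+\varrho\,(hv/\varrho)_y=\epsilon y\varrho(\eta+u)_X-\epsilon^2vu_y-\epsilon^5\varrho uv. \tag{2.2c}
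$$

These are the radial momentum equation, the mass equation, and the sum of the mass and azimuthal momentum equations.

At $\epsilon=0$, any profile $a(y)$ gives a jet $(\eta,u,v)=(a,a',0)$. A small oscillation $\psi$ of $\eta$ about this jet satisfies

$$\psi_{yy}-\psi+2V\psi_{XX}=0,\qquad V=a'+\tfrac12a.$$

We now choose the leading profile. Let $\mathcal S$ be the class of smooth functions each of whose derivatives is bounded by a polynomial times $e^{-|y|/2}$. Put $b=1/40$.

**Lemma 2.1.** *There are $a_0,\phi\in\mathcal S$ with the following properties, where $V_0=a_0'+\frac12a_0$ and $\mathcal H_n=-\partial_y^2+1+2n^2V_0$.*

1. *The only zero of $a_0'$ is a simple zero at $y=-2$. Near each of $\pm\infty$, $a_0$ is a nonzero multiple of $e^{-|y|/2}$. The function $\kappa_0=a_0'/(a_0'-a_0''')$ is smooth and positive.*
2. *$V_0=0$ on $[-b,b]$.*
3. *$\mathcal H_1\phi=0$, $\phi>0$, $\phi(0)=1$ and $\max\phi<1.1$.*
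4. *$\mathcal H_n$ is invertible on $L^2(\mathbb R)$ for all $n\ge2$.*

*Proof.* Let $\chi\ge0$ be a nonzero bump supported in $[-3,-1]$, even about $-2$ and non-increasing on $[-2,\infty)$. Put $k=e^{-|y|/2}*\chi$, so that $k''=k/4-\chi$. Both $k'$ and $\chi'$ are odd about $-2$. For $y>-2$ we have $k'<0$ and $\chi'\le0$, and also $k''(-2)<0$. Hence

$$(k'-k''')/k'=\tfrac34+\chi'/k'$$

is smooth and positive. The function

$$V^k=k'+\tfrac12k=\int_y^\infty e^{(y-z)/2}\chi(z)\,dz$$

is nonnegative and vanishes for $y\ge-1$.

Given $K\ge1$, let $p_-$ be the logarithmic derivative of the solution of $\phi''=(1+2KV^k)\phi$ that decays at $-\infty$. It is positive, and $p_-'=1-p_-^2$ on $[-1,\infty)$. Thus $p_-$ and its derivatives are bounded on $I=[-3b,-2b]$, uniformly in $K$. Use a fixed cutoff to interpolate on $I$ between $p_-$ on the left and $-1$ on the right, and call the result $p$. Define

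$$
\phi=\exp\int_0^yp,\qquad V_0=\tfrac12(p'+p^2-1),\qquad a_0=\int_{-\infty}^ye^{(z-y)/2}V_0(z)\,dz.
$$

Then (2) holds and $\mathcal H_1\phi=0$. Since $p\ge-1$ everywhere and $p>0$ to the left of $I$, we have $\max\phi\le e^{3b}<1.1$.

The difference $V_0-KV^k$ is supported in $I$ and is bounded, with its derivatives, uniformly in $K$. So $a_0=Kk$ to the left of $I$. For $y\ge-3b$, the function $k$ is a positive multiple of $e^{-y/2}$, while $a_0-Kk$ and its derivatives are $O(e^{-y/2})$ uniformly in $K$. This gives (1) for large $K$, which we now fix.

Properties (1)–(3) persist if $p$ is replaced by $p+\beta$, with $\beta$ smooth, small and supported in $I$. For each $n\ge2$, invertibility of $\mathcal H_n$ is an open condition on $\beta$. We show that it is also dense.

Suppose $\mathcal H_n\phi_n=0$ with $\|\phi_n\|_{L^2}=1$. The eigenvalue $0$ is simple and isolated, and its derivative in the direction $\beta$ is

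$$n^2\int(\phi^2\beta)'(\phi_n/\phi)^2\,dy.$$

If this vanished for every $\beta$, then $\phi_n$ would be a nonzero multiple of $\phi$ on $I$, and so $(n^2-1)V_0=0$ on $I$. Then $V_0\ge0$ everywhere, contradicting $\mathcal H_1\phi=0$. Baire's theorem now gives (4). ∎

## 3. Second approximation – the rotating wave

Write $\mathbf w=\mathbf u-\Omega x^\perp$ for the velocity relative to the rotating frame.

**Proposition 3.1.** *There are a radial flow $(h_1,\mathbf u_1=u_1e_\theta)$, a positive radial weight $\kappa$, and a flow $\mathbf U_2=(h_2,\mathbf u_2)$ of the form (2.1). Both flows are smooth and equal to $(1,0)$ outside the annulus $|y|\le\ln^2\epsilon$. Denoting their potential vorticities by $q_1,q_2$, we have the following.*

**(a)** *$\mathbf U_2$ solves (1.2) up to $O(\epsilon^N)$, and $\|(h_2-1,\mathbf u_2)\|_m\lesssim\epsilon^{1/2}$.*

**(b)** *Together with their derivatives, $h_1-1$, $u_1$, $q_1-1$ are $O(\epsilon^2)$, and $\kappa$, $1/\kappa$ are $O(1)$. Moreover,*

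$$\kappa\,\partial_rq_1+h_1^2u_1=O(\epsilon^N). \tag{3.1}$$

**(c)** *Together with derivatives in $(X,y)$,*

$$(h_2-h_1,\ \mathbf u_2-\mathbf u_1,\ q_2-q_1)=\epsilon^{m+2}\phi(y)\cos X\,(1,e_\theta,0)+O(\epsilon^{m+3}).$$

**(d)** *There is an arc $\Gamma=\{X=X_*(y),\ |y|\le b\}$, with $X_*=\pi/2+O(\epsilon^{m+2})$ and unit normal $\mathbf n=e_\theta+O(\epsilon^{m+3})$, on which*

$$\mathbf w_2=-\sqrt{h_2}\,\mathbf n+O(\epsilon^N).$$

*The $O(\epsilon^N)$ bounds hold with any prescribed number of derivatives.*

*Proof.* We first work with formal power series in $\epsilon$:

$$
\eta=a(y)+\epsilon^m\psi(X,y),\qquad a=\sum_{j\ge0}\epsilon^ja_j,\qquad \psi=\sum_{j\ge0}\epsilon^j\psi_j,\qquad\psi_0=\phi\cos X.
$$

Here $a_j\in\mathcal S$, and $\psi_j$ is a finite sum of terms $\psi_{jn}(y)\cos nX$ with $n\ge1$ and $\psi_{jn}\in\mathcal S$. We require $u$ to be even in $X$ and $v$ to be odd. Put $V_j=a_j'+\frac12a_j$. The symbol $[\cdots]$ denotes a series without constant term whose $j$th coefficient is determined by the $a_i,\psi_i$ with $i<j$.

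*The equations.* At each order, (2.2b) determines the oscillating part of $u$. Then (2.2a) determines the mean of $u$, and $v$. If $\psi=0$, we get $v=0$ and $u=\mathsf u(y)$, where $\mathsf u+\epsilon^5\varrho\mathsf u^2=a'$. In general,

$$u=\mathsf u+\epsilon^m(\psi+[\cdots]),\qquad v_X=\epsilon^m(\psi_y-\psi+[\cdots]). \tag{3.2}$$

Equation (2.2c) is odd in $X$, so it is equivalent to its $X$-derivative. After division by $\epsilon^m$, that derivative reads

$$\psi_{yy}-\psi+(2a'+a)\psi_{XX}=[\cdots].$$

It holds at order zero. At order $j\ge1$, it prescribes $\mathcal H_n\psi_{jn}$ for $n\ge2$, and it prescribes $\mathcal H_1\psi_{j1}+2V_j\phi$. By Lemma 2.1, these equations are solvable provided that

$$\int V_j\phi^2\,dy\ \text{ takes a prescribed value}. \tag{3.3}$$

The solutions lie in $\mathcal S$, because $V_0\in\mathcal S$ and $(1-\partial_y^2)^{-1}$ preserves $\mathcal S$.

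*The sonic arc.* The curve $X=X_*(y)$ is orthogonal to $\mathbf w$ when

$$X_*'=\epsilon^2\varrho^2v/(1-\epsilon^2\varrho u).$$

With $X_*(0)=\pi/2$, this determines $X_*=\pi/2+O(\epsilon^{m+2})$. Along the curve,

$$\epsilon^{-2}(h-|\mathbf w|^2)=2a'+a+[\cdots].$$

On $[-b,b]$ this vanishes at order zero. It vanishes at order $j$ provided that

$$V_j\ \text{ equals a prescribed smooth function on }[-b,b]. \tag{3.4}$$

*The weight.* Set $h_1=1+\epsilon^2a$ and $u_1=\epsilon^2\mathsf u$. Then

$$\epsilon^{-2}u_1=a'+[\cdots],\qquad \epsilon^{-2}\partial_rq_1=a'''-a'+[\cdots].$$

Both series vanish at $y=-2$ at order zero. They vanish there at order $j$ provided that

$$a_j'(-2)\ \text{ and }\ a_j'''(-2)\ \text{ take prescribed values}. \tag{3.5}$$

Both series can then be divided by $a_0'$. It follows that

$$\kappa=-h_1^2u_1/\partial_rq_1=\kappa_0+\epsilon\kappa_1+\cdots$$

has smooth coefficients, whose derivatives grow at most polynomially.

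Conditions (3.3)–(3.5) can be met simultaneously by taking

$$a_j=a_j^\flat+\int_{-\infty}^ye^{(z-y)/2}V_j^\sharp(z)\,dz.$$

First choose $a_j^\flat\in C_c^\infty(-3,-1)$ to satisfy (3.5). Then choose $V_j^\sharp\in C_c^\infty(-1,1)$ to satisfy (3.4) and (3.3). This completes the formal construction.

Truncate the series at a sufficiently high order. In the region $\frac12\ln^2\epsilon\le|y|\le\ln^2\epsilon$, cut the flows off to rest, and cut $\kappa$ off to the limiting value $4/3$ of $\kappa_0$. Functions of $\mathcal S$ are smaller there than any power of $\epsilon$, so (a)–(d) follow. In (c), the leading term of $q_2-q_1$ is $\epsilon^{m+2}\big(\psi_y-(\psi_y-\psi)-\psi\big)=0$, by (3.2). The $H^m$ norm in (a) is $\lesssim(\epsilon^2+\epsilon^{m+2}\epsilon^{-m})R^{1/2}$. ∎

Set $\nu=1.1\,\epsilon^{m+1}$. By (c) and Lemma 2.1(3),

$$|\partial_th_2|,\quad |\partial_t\mathbf u_2|,\quad |\nabla\cdot\mathbf u_2|\ \le\ \nu. \tag{3.6}$$

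## 4. Third approximation – the pulse

### 4.1. The profile equation

We work in the rotating frame, where $\mathbf U_2$ and $\Gamma$ are stationary. Let $d$ be the signed distance to $\Gamma$, and extend the normal by $\mathbf n=\nabla d$. Let $z$ be the arclength coordinate of the nearest point of $\Gamma$, with $z=0$ at $y=0$. Put $w_n=\mathbf w_2\cdot\mathbf n$ and $c(z)=\sqrt{h_2}|_\Gamma$. By Proposition 3.1,

$$
\mu(z):=-\partial_d\big(\sqrt{h_2}+w_n\big)\big|_\Gamma=\tfrac32\epsilon^{m+1}\big(1+O(\epsilon)\big),\qquad|z|\le\epsilon. \tag{4.1}
$$

We abbreviate $\mu=\mu(0)$.

Adding $\mathbf P=(p,\mathbf v)$ to $\mathbf U_2$ adds $\mathcal L\mathbf P+\mathcal Q(\mathbf P)$ to its residual in (1.2), where

$$
\mathcal L\mathbf P=\begin{pmatrix}\partial_tp+\nabla\cdot(h_2\mathbf v+p\mathbf w_2)\\ \partial_t\mathbf v+\mathbf w_2\cdot\nabla\mathbf v+\mathbf v\cdot\nabla\mathbf w_2+\nabla p+(1+2\Omega)\mathbf v^\perp\end{pmatrix},\qquad
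\mathcal Q(\mathbf P)=\begin{pmatrix}\nabla\cdot(p\mathbf v)\\ \mathbf v\cdot\nabla\mathbf v\end{pmatrix}.
$$

Up to coefficients of size $O(\epsilon^N)$, which we discard,

$$
\mathcal L=\mathsf A\,\partial_d+\mathcal L^0+d\,\mathcal L^1,\qquad \mathsf A=\begin{pmatrix}-c&c^2\mathbf n^\top\\ \mathbf n&-c\,\mathrm{Id}\end{pmatrix}.
$$

Here $\mathcal L^0$ and $\mathcal L^1$ are combinations of $\partial_t$, $d\partial_d$, $\partial_z$ and $1$, with smooth matrix coefficients whose derivatives are $\lessapprox1$. The coefficients of $\mathcal L^0$ depend only on $z$.

The eigenvalues of $\mathsf A$ are $0,-c,-2c$. Its right and left null vectors are $\mathbf e=(c,\mathbf n)$ and $\boldsymbol\ell=\frac12(1/c,\mathbf n)$. We write $\mathsf A^{-1}$ for its inverse on $\ker\boldsymbol\ell$. For scalar $g$,

$$
\boldsymbol\ell\cdot\mathcal L^0(g\mathbf e)=\mathcal Dg:=\partial_tg-\mu(z)\,(d\,\partial_dg+g). \tag{4.2}
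$$

To check this, expand $\boldsymbol\ell\cdot\mathcal L(g\mathbf e)$. The coefficient of $\partial_zg$ is $\mathbf w_2\cdot\nabla z$, which vanishes on $\Gamma$. The coefficient of $\partial_dg$ is

$$w_n+\tfrac12(c+h_2/c)=-\mu(z)d+O(d^2).$$

On $\Gamma$ we have $\nabla\cdot\mathbf w_2=\partial_dw_n-c\,\nabla\cdot\mathbf n$, so the coefficient of $g$ there is

$$\tfrac12\big(c^{-1}\nabla\cdot(h_2\mathbf n)+\nabla\cdot\mathbf w_2+\partial_dw_n\big)=-\mu(z).$$

The part of $\mathcal Q(g\mathbf e)$ containing $\partial_dg$ is $(2c,\mathbf n)\,g\,\partial_dg$. The profile equation is therefore

$$\mathcal Dg+\tfrac32\,g\,\partial_dg=0. \tag{4.3}$$

### 4.2. The leading term

Define

$$
\varsigma=\epsilon^{2m+10},\qquad T=\frac{m\ln\lambda}{2\mu},\qquad\Lambda(t)=\lambda e^{\mu t},\qquad A(t)=\lambda^{-m-1}e^{\mu t}.
$$

Then $T\le\epsilon^{-m-2}$. On $[0,T]$ we have $A\Lambda=e^{2\mu(t-T)}\le1$ and $\Lambda^{-m-1}\le A$.

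Choose a smooth function $f$, supported in a fixed interval $[-B,0]$, such that

$$
|f|,\,|f'|\le1,\quad f\ge0\text{ on }[-2,0],\quad f\ge\tfrac14\text{ on }[-2,-\tfrac12],\quad f(-\tfrac12)=\tfrac12-\varsigma,\quad |f^{(k)}|\lesssim\varsigma^{-k}. \tag{4.4}
$$

We also require the moments of $f$ to vanish up to a large order $J=J(m)$.

To construct $f$, take the piecewise linear function which vanishes outside $[-4,-\varsigma]$, equals $\frac34-\varsigma$ on $[-3,-\frac34]$, and is linear in between. Mollify it with an even kernel at scale $\varsigma/2$. Then cancel its moments by adding $\sum_{j\le J}c_jB^{-j-1}\vartheta_j(\cdot/B)$, where the $\vartheta_j\in C_c^\infty(-1,-\frac12)$ are dual to the monomials and $B=B(m)$ is large.

Let $0\le\zeta\le1$ be a smooth cutoff, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Solve

$$\partial_s\mathsf g+\mathsf g\,\partial_Z\mathsf g=0,\qquad \mathsf g(0,Z,z)=\zeta(z/\epsilon)f(Z).$$

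For $0\le s\le1-\varsigma$, the solution is smooth and supported in $-B\le Z\le0$. Its derivatives are $\lessapprox1$, and $|\partial_Z\mathsf g|\le1/(1-s)$. Put

$$
\Lambda_z=\Lambda(T)e^{\mu(z)(t-T)},\qquad Z=\Lambda_zd,\qquad s=(1-\varsigma)e^{2\mu(z)(t-T)},\qquad\alpha=\frac{4\mu(z)s}{3\Lambda_z},
$$

$$g=\alpha\,\mathsf g(s,Z,z),\qquad g^0=\alpha\,\mathsf g(0,Z,z).$$

In the variables $(t,Z,z)$ we have $\mathcal D=\alpha\,\partial_t\,\alpha^{-1}$. Hence $g$ solves (4.3) and $\mathcal Dg^0=0$. By (4.1), $\Lambda_z\sim\Lambda$, $s\sim A\Lambda$ and $\alpha\sim\mu A$ for $|z|\le\epsilon$.

At $s=1-\varsigma$ and $|z|\le\epsilon/2$, the characteristic from $Z=-\frac12$ has passed $-2\varsigma$, and the one from $Z=-2$ has not passed $-1$. Therefore, at $t=T$ and for $|z|\le\epsilon/2$,

$$
g\ge0\ \text{ for }Z\ge-1,\qquad g\ge\alpha/4\ \text{ for }-1\le Z\le-2\varsigma. \tag{4.5}
$$

### 4.3. The corrections

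We write $F=\mathcal P(\beta(t))$ if $F$ is supported in the strip $|z|\le\epsilon$, $-B\le Z\le0$, and

$$|\partial_t^i\partial_z^j\partial_d^kF|\lessapprox\beta\Lambda^k.$$

Such functions are extended by $M$-fold rotational symmetry. Consecutive strips are about $2\pi\epsilon$ apart.

**Proposition 4.1.** *On $[0,T]$ there are $M$-fold symmetric $\mathbf U_3=\mathbf U_2+\mathbf P$ and $q_3$, with*

$$\mathbf P=g\mathbf e+\mathcal P(A/\Lambda),\qquad q_3-q_2=\mathcal P(A/\Lambda),$$

*such that the following residuals, taken in the original frame, are $\mathcal P(A^2)+O(\epsilon^N)$:*

$$
\begin{aligned}
F_1&=\partial_th_3+\nabla\cdot(h_3\mathbf u_3), & F_2&=\partial_t\mathbf u_3+\nabla\big(h_3+\tfrac12|\mathbf u_3|^2\big)+q_3h_3\mathbf u_3^\perp,\\
F_3&=\partial_tq_3+\mathbf u_3\cdot\nabla q_3, & F_4&=1+\operatorname{curl}\mathbf u_3-q_3h_3 .
\end{aligned}
$$

*Proof.* Replace the coefficients of $\mathcal L^1$ by their Taylor polynomials in $d$ of degree $m$. On functions $\mathcal P(A)$, this change and the discarded $O(\epsilon^N)$ coefficients produce errors $\mathcal P(A^2)$.

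*Step 1: the linear equation.* We use two corrections.

- If the residual contains $F=\mathcal P(\beta)$ with $\boldsymbol\ell\cdot F=0$ and zero mean in $d$, add $\mathsf A^{-1}\int_d^0F=\mathcal P(\beta/\Lambda)$. This replaces $F$ by a term $\mathcal P(\beta/\Lambda)$.
- If the residual contains $F\mathbf e$ with $F=\mathcal P(A\Lambda^{-j})$, add $\mathbf e\,\alpha\int_t^T(F/\alpha)\,dt'$, integrating at fixed $(Z,z)$. This correction is $\mathcal P(A\Lambda^{-j})$. By (4.2), it replaces $F\mathbf e$ by a term of the same size annihilated by $\boldsymbol\ell$, plus a term $\mathcal P(A\Lambda^{-j-1})$.

The operators $\partial_t$, $\partial_z$, $d\partial_d$ and the time integral preserve vanishing moments in $d$. Each multiplication by $d$ and each integration in $d$ costs one moment. So, for $J$ large, we may start from $g^0\mathbf e$ and alternate the two corrections $m+1$ times. Since $\mathcal Dg^0=0$, the second correction is needed only for $j\ge1$. We obtain

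$$\mathbf P^0=g^0\mathbf e+\mathcal P(A/\Lambda),\qquad\mathcal L\mathbf P^0=\mathcal P(A\Lambda^{-m-1})=\mathcal P(A^2).$$

*Step 2: the nonlinearity.* Since $s\lesssim A\Lambda$, we have $g-g^0=\mathcal P(A^2\Lambda)$. This difference has zero mean in $d$. The residual of $\mathbf P^0+(g-g^0)\mathbf e$ is $F+\mathcal P(A^2)$, where

$$F=\mathcal L^0\big((g-g^0)\mathbf e\big)+(2c,\mathbf n)\,g\,\partial_dg=\mathcal P(A^2\Lambda).$$

The term $F$ has zero mean, and $\boldsymbol\ell\cdot F=0$ by (4.3). The first correction removes it by adding a term $\mathcal P(A^2)$. This changes $\mathcal Q$ by $\mathcal P(A^3\Lambda)=\mathcal P(A^2)$. We have now defined $\mathbf P$, and the residual $(F_1,\mathbf f)$ of $\mathbf U_3$ in (1.2) is $\mathcal P(A^2)+O(\epsilon^N)$.

*Step 3: the potential vorticity.* Let $q^*$ be the potential vorticity of $\mathbf U_3$. Since $\mathbf n=\nabla d$, we have $\operatorname{curl}(g\mathbf n)=\mathcal P(A)$. Hence $q^*-q_2=\mathcal P(A)$.

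The material derivative $D_3$ of $\mathbf U_3$ equals $(\mathbf w_3\cdot\mathbf n)\partial_d$ plus a combination of $\partial_t$ and $\partial_z$, and $\mathbf w_3\cdot\mathbf n\approx-1$. We have

$$h_3D_3q^*=\operatorname{curl}\mathbf f-q^*F_1. \tag{4.6}$$

Thus $D_3(q^*-q_2)=\mathcal P(A)$, and so $\partial_d(q^*-q_2)=\mathcal P(A)$. Integration across the strip gives $q^*-q_2=\mathcal P(A/\Lambda)$.

Let $\mathbf f^P$ be the $\mathcal P(A^2)$ part of $\mathbf f$. The only term in (4.6) larger than allowed is $\partial_d(\mathbf f^P\cdot\mathbf n^\perp)$. It is removed by setting

$$q_3=q^*-\frac{\mathbf f^P\cdot\mathbf n^\perp}{h_3\,\mathbf w_3\cdot\mathbf n}.$$

This proves the claim for $F_3$ and $F_4$. Finally, $F_2=\mathbf f-F_4\mathbf u_3^\perp$. ∎

We record the consequences in the original frame. Put

$$\mathcal R_k(t)=A^2\Lambda^{k-1/2},\qquad G(t)=|\partial\mathbf P(t)|_\infty+\lambda^{-1/4}.$$

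The function $\mathcal R_k$ grows exponentially at the rate $(k+\frac32)\mu$, and $\mathcal R_2\le\lambda^{-1/2}$. With $F=(F_1,\dots,F_4)$,

$$
\|\partial^kF\|_0\lessapprox\mathcal R_k,\qquad|\partial^{k+1}(\mathbf U_3,q_3)|_\infty\lessapprox\Lambda^k,\qquad\int_0^TG\,dt\lesssim\ln(1/\epsilon). \tag{4.7}
$$

The last bound follows from $|\partial_dg|\lesssim\mu s/(1-s)$, whose supremum in $z$ has time integral $\lesssim\ln(1/\varsigma)$. Its constant is independent of $L$.

## 5. Long time existence near the approximate solution

**Theorem 5.1.** *The solution of (1.2) with $\mathbf U(0)=\mathbf U_3(0)$ is smooth on $[0,T]$, and*

$$\|\mathbf U-\mathbf U_3\|_k\lessapprox\mathcal R_k,\qquad k=0,1,2,3.$$

The proof occupies this section. By uniqueness, the solution is $M$-fold symmetric. Write $\mathbf E=(\tilde h,\tilde{\mathbf u})=\mathbf U-\mathbf U_3$ and $\tilde q=q-q_3$. Since $L$ is large, a continuity argument allows us to assume

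$$\|\mathbf E\|_k\le\lambda^{1/10}\mathcal R_k,\qquad k\le3. \tag{5.1}$$

Write (1.2) as $\partial_t\mathbf U+\mathsf A_j(\mathbf U)\partial_j\mathbf U+\mathsf K\mathbf U=0$. The matrices $\mathsf A_j$ are affine in $\mathbf U$, and we denote their linear parts by $\mathsf A_j'$. Then

$$
\partial_t\mathbf E+\mathsf A_j(\mathbf U)\partial_j\mathbf E+\mathsf A_j'(\mathbf E)\partial_j\mathbf U_3+\mathsf K\mathbf E=-(F_1,\mathbf f). \tag{5.2}
$$

The Gagliardo–Nirenberg inequality, (5.2) and (4.7) give, for $k\le3$,

$$
|\mathbf E|_\infty\le\lambda^{-1},\qquad|\partial\mathbf E|_\infty+|\tilde q|_\infty\le\lambda^{-1/3},\qquad
\|\partial^k\mathbf E\|_0\lessapprox\sum_{j\le k}\Lambda^{k-j}\|\mathbf E\|_j+\mathcal R_k. \tag{5.3}
$$

We also need a second form of the error equations. Put $\mathbf U_*=\frac12(\mathbf U+\mathbf U_3)$ and

$$\tilde{\mathbf m}=h\mathbf u-h_3\mathbf u_3=h_*\tilde{\mathbf u}+\tilde h\mathbf u_*.$$

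Then

$$
\begin{aligned}
\partial_t\tilde h+\nabla\cdot\tilde{\mathbf m}&=-F_1,\\
\partial_t\tilde{\mathbf u}+\nabla(\tilde h+\mathbf u_*\cdot\tilde{\mathbf u})+q\,\tilde{\mathbf m}^\perp+\tilde q\,h_3\mathbf u_3^\perp&=-F_2,\\
\partial_t\tilde q+\mathbf u\cdot\nabla\tilde q+\tilde{\mathbf u}\cdot\nabla q_3&=-F_3,\\
\operatorname{curl}\tilde{\mathbf u}-q_3\tilde h-h\tilde q&=-F_4 .
\end{aligned} \tag{5.4}
$$

### 5.1. The potential vorticity

**Lemma 5.2.** *The function $\tilde q$ is supported in $r\le2R$, and $\|\partial^k\tilde q\|_0\lessapprox\lambda^{1/10}\mathcal R_k$ for $k\le2$.*

*Proof.* We first show that the particle flow between any two times has differential $\lessapprox1$.

Begin with the flow of $\mathbf u_2$, which is trivial outside the annulus. Inside it, $\mathbf w_2$ is steady in the rotating frame, with $|\mathbf w_2|\approx1$ and $\nabla\cdot(h_2\mathbf w_2)=O(\epsilon^N)$. Let $\boldsymbol\xi$ solve the variational equation along a path. The field $\mathbf w_2$ solves it too. By Liouville's formula, $h_2\det(\mathbf w_2,\boldsymbol\xi)$ is constant up to a factor $e^{O(\epsilon^NT)}$. Hence the component of $\boldsymbol\xi$ normal to $\mathbf w_2$ stays bounded, and the tangential component grows at most linearly. This proves the claim for $\mathbf u_2$.

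By variation of constants, paths of $\mathbf u$ and $\mathbf u_2$ from the same point stay within a distance $\lessapprox\sup|\mathbf u-\mathbf u_2|\lessapprox\lambda^{-1}$. This proves the support statement. Along two such paths, $\nabla\mathbf u$ and $\nabla\mathbf u_2$ differ by $\lessapprox\lambda^{-1/3}$, except when the particle lies in $\operatorname{supp}\mathbf P$, where they differ by $\lessapprox1$. Particles cross the strips at speed close to one, so they spend a total time $\lessapprox\lambda^{-1}$ there. The time integral of the difference is therefore $\lessapprox\lambda^{-1/3}$. Duhamel's formula proves the claim for $\mathbf u$. In particular, $|\nabla q|_\infty+|\nabla\tilde q|_\infty\lessapprox1$.

The source $S=-\tilde{\mathbf u}\cdot\nabla q_3-F_3$ in the equation for $\tilde q$ satisfies $\|\partial^kS\|_0\lessapprox\lambda^{1/10}\mathcal R_k$, and $\|\tilde q(0)\|_k\lessapprox\mathcal R_k(0)$. Integrate the equations for $\tilde q$, $\nabla\tilde q$ and $\nabla^2\tilde q$ in turn along particle paths. Their propagators are tensor powers of the inverse transposed differential of the flow, hence $\lessapprox1$. The Jacobian of the flow is close to one. The only additional source is $\nabla^2\mathbf u\,\nabla\tilde q$, and its $L^2$ norm is at most

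$$|\nabla^2\mathbf u_3|_\infty\|\nabla\tilde q\|_0+\|\nabla^2\tilde{\mathbf u}\|_0|\nabla\tilde q|_\infty\lessapprox\lambda^{1/10}\mathcal R_2.$$

This bounds the spatial derivatives. The time derivatives are read off from the equation. ∎

### 5.2. The $L^2$ estimate

For a triple $\mathbf V=(p,\mathbf v,\xi)$, put $\mathbf j=h_1\mathbf v+p\mathbf u_1$. Replacing the coefficients of (5.4) by those of the jet gives the operators

$$
\mathcal M\mathbf V=\begin{pmatrix}\nabla\cdot\mathbf j\\ \nabla(p+\mathbf u_1\cdot\mathbf v)+q_1\mathbf j^\perp+\xi h_1\mathbf u_1^\perp\\ \mathbf u_1\cdot\nabla\xi+\mathbf v\cdot\nabla q_1\end{pmatrix},\qquad
\mathcal C\mathbf V=\operatorname{curl}\mathbf v-q_1p-h_1\xi. \tag{5.5}
$$

Let $\mathcal Z(\xi)=\frac12\int\kappa\xi^2$. The next lemma, proved in the Appendix, says that a small correction makes $\mathcal Z$ almost invariant.

**Lemma 5.3.** *There is a time-independent quadratic form $\mathcal Z^\natural$ with the following property. Let $\mathbf V\in C^1_tH^1$ be $M$-fold symmetric, with $\xi$ supported in $r\le2R$. Put $\mathbf S=(S_1,S_2,S_3)=\partial_t\mathbf V+\mathcal M\mathbf V$. Then*

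$$|\mathcal Z^\natural(\mathbf V)-\mathcal Z(\xi)|\lesssim\epsilon\|\mathbf V\|_0^2,$$

$$
\Big|\frac d{dt}\mathcal Z^\natural(\mathbf V)-\int\kappa\,\xi S_3\Big|\lesssim\epsilon\|\mathbf V\|_0\big(\|\mathbf S\|_{-1}+\|\mathcal C\mathbf V\|_0\big)+\epsilon^N\|\mathbf V\|_0^2 .
$$

We apply it to $\mathbf V=(\tilde h,\tilde{\mathbf u},\tilde q)$. All coefficients in (5.4), including $\nabla q_3$, differ from those of the jet by $O(\epsilon\nu)$ in $L^\infty$. By (3.6) and (5.3), the quantities $|\partial_th_*|$, $|\partial_t\mathbf u_*|$ and $|\nabla\cdot\mathbf u|$ are at most $\nu+CG$. We have

$$S_3=-(\mathbf u-\mathbf u_1)\cdot\nabla\tilde q-\tilde{\mathbf u}\cdot\nabla(q_3-q_1)-F_3,$$

and the derivative terms in $S_1,S_2$ are in divergence form. Hence

$$\|\mathbf S\|_{-1}+\|\mathcal C\mathbf V\|_0\lesssim(\nu+G)\|\mathbf V\|_0+\|F\|_0 .$$

Let $\mathrm{Err}$ denote any term of size $\lesssim(\epsilon\nu+G)\|\mathbf V\|_0^2+\|F\|_0\|\mathbf V\|_0$. Define

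$$\mathcal E=\int\tfrac12\big(\tilde h^2+h_*|\tilde{\mathbf u}|^2\big)+\tilde h\,\mathbf u_*\cdot\tilde{\mathbf u}.$$

Test the first two equations of (5.4) with $\tilde h+\mathbf u_*\cdot\tilde{\mathbf u}$ and $\tilde{\mathbf m}$. The derivative terms cancel, and so does the term with $\tilde{\mathbf m}^\perp$. We get

$$
\frac{d\mathcal E}{dt}=\int\Big(\tfrac12\partial_th_*|\tilde{\mathbf u}|^2+\tilde h\,\partial_t\mathbf u_*\cdot\tilde{\mathbf u}\Big)+\int h_1^2u_1\,\tilde q\,\tilde{\mathbf u}\cdot e_r+\mathrm{Err}.
$$

By (3.1),

$$\frac{d\mathcal Z}{dt}=\int h_1^2u_1\,\tilde q\,\tilde{\mathbf u}\cdot e_r+\int\kappa\,\tilde qS_3+\mathrm{Err}.$$

Integration by parts gives $\int\kappa\tilde qS_3\le\nu\mathcal Z+\mathrm{Err}$.

The term containing $u_1$ has a coefficient of size $\epsilon^2\gg\nu$. It cancels in the indefinite quantity $\mathcal E-\mathcal Z$, and Lemma 5.3 lets us restore positivity. Indeed,

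$$\mathcal N:=\mathcal E-\mathcal Z+2\mathcal Z^\natural=(1+O(\epsilon))(\mathcal E+\mathcal Z)\sim\|\mathbf V\|_0^2,\qquad\frac{d\mathcal N}{dt}\le2\nu\mathcal N+\mathrm{Err}.$$

Thus $\mathcal N^{1/2}$ grows at a rate at most $(1+C\epsilon)\nu+CG$, with source and initial value $\lessapprox\mathcal R_0$. The rate of $\mathcal R_0$ is $\frac32\mu\approx2.25\,\epsilon^{m+1}$, which exceeds $(1+C\epsilon)\nu$. By (4.7), $\exp(C\int G)\lessapprox1$. Gronwall's inequality gives

$$\|\mathbf E\|_0\lessapprox\mathcal R_0. \tag{5.6}$$

### 5.3. The $H^3$ estimate

We differentiate in time, because $\partial_t$ annihilates the jet. Put

$$(\ddot h,\ddot{\mathbf u})=\partial_t^2\mathbf E,\qquad(p,\mathbf v)=\partial_t^3\mathbf E,\qquad D=\|\partial^3\mathbf E\|_0,$$

where $D$ includes all space-time derivatives of order three. Let $\mathbb Q$ be the $L^2$ projection onto gradients, and write $\mathbf v_g=\mathbb Q\mathbf v$ and $\mathbf v_s=\mathbf v-\mathbf v_g$.

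Call a quantity *negligible* if it, or its $L^2$ norm, is at most $C\epsilon\nu D+\epsilon^{-C}\mathcal R_3$. Anything that is $\lessapprox$ one of the following is negligible:

$$
\Lambda^{3-k}\|\partial^k\mathbf E\|_0\ \ (k\le2),\qquad\lambda^{1/10}\mathcal R_2,\qquad\lambda^{-1/3}D,\qquad\|\partial^2\mathbf E\|_{L^4}^2. \tag{5.7}
$$

For the first, use (5.3), interpolation, Young's inequality and (5.6). For the last, use $\|\partial^2\mathbf E\|_{L^4}^2\lesssim\|\partial^2\mathbf E\|_0D$.

Differentiate the second and fourth equations of (5.4) twice. The gradient in the second does not contribute to $\mathbf v_s$. By Lemma 5.2,

$$\|\mathbf v_s\|_0+\|\mathbf v\|_{-1}+\|\partial^2\operatorname{curl}\tilde{\mathbf u}\|_0\lessapprox\lambda^{1/10}\mathcal R_2. \tag{5.8}$$

Next, differentiate (5.2) twice. Since $|h-1|+|\mathbf u|\lesssim\epsilon^2$,

$$
\|\partial^2(\partial_t\tilde h+\nabla\cdot\tilde{\mathbf u})\|_0+\|\partial^2(\partial_t\tilde{\mathbf u}+\nabla\tilde h)\|_0\le C\epsilon^2D+\text{negl}. \tag{5.9}
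$$

By (5.8), (5.9) and the div–curl identity, spatial derivatives can be exchanged for time derivatives one at a time. Hence

$$D\lesssim\|p\|_0+\|\mathbf v_g\|_0+\epsilon^{-C}\mathcal R_3. \tag{5.10}$$

Now apply $\partial_t^3$ to (5.2). By (4.7) and (5.7),

$$
\begin{aligned}
\partial_tp+\nabla\cdot(h\mathbf v+p\mathbf u)&=f_1+\text{negl.}, & f_1&=-3\big(\partial_th\,\nabla\cdot\ddot{\mathbf u}+\partial_t\mathbf u\cdot\nabla\ddot h\big),\\
\partial_t\mathbf v+\mathbf u\cdot\nabla\mathbf v+\mathbf v\cdot\nabla\mathbf u+\nabla p+\mathbf v^\perp&=f_2+\text{negl.}, & f_2&=-3\,\partial_t\mathbf u\cdot\nabla\ddot{\mathbf u}.
\end{aligned}
$$

Apply $\mathbb Q$ to the second equation. The terms containing $\mathbf v_s$ are negligible by (5.8), because

$$\nabla\cdot(h\mathbf v_s)=\mathbf v_s\cdot\nabla h,\qquad\mathbb Q(\mathbf u\cdot\nabla\mathbf v_s)=\mathbb Q(\mathbf v_s\cdot\nabla\mathbf u-\mathbf v_s\nabla\cdot\mathbf u).$$

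For the gradient part,

$$\mathbf u\cdot\nabla\mathbf v_g+\mathbf v_g\cdot\nabla\mathbf u+\mathbf v_g^\perp=\nabla(\mathbf u\cdot\mathbf v_g)+qh\,\mathbf v_g^\perp .$$

Here $qh=q_2h_2+O(\lambda^{-1/3})$ and $\nabla\cdot\mathbf v_g^\perp=0$. The inequality $\|\mathbb Q\mathbf a\|_0\lesssim\|\mathbf a\|_{-1}+\|\nabla\cdot\mathbf a\|_{-1}$ therefore gives

$$\|\mathbb Q(qh\,\mathbf v_g^\perp)\|_0\lessapprox\|\mathbf v\|_{-1}+\lambda^{-1/3}D,$$

which is negligible. We arrive at

$$
\partial_tp+\nabla\cdot(h\mathbf v_g+p\mathbf u)=f_1+\text{negl.},\qquad\partial_t\mathbf v_g+\nabla(p+\mathbf u\cdot\mathbf v_g)=\mathbb Qf_2+\text{negl.}
$$

Use the energy

$$\mathcal F=\int\tfrac12\big(p^2+h|\mathbf v_g|^2\big)+p\,\mathbf u\cdot\mathbf v_g,$$

and put $n_1=\|p\|_0$, $n_2=\|\mathbf v_g\|_0$. By (5.8) and (5.9), up to errors $C\epsilon^2D+\text{negl.}$, we have

$$\|\nabla\cdot\ddot{\mathbf u}\|_0\le\|\nabla\ddot{\mathbf u}\|_0\le n_1,\qquad\|\nabla\ddot h\|_0\le n_2.$$

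Also $|\partial_th|,|\partial_t\mathbf u|\le\nu+CG$. The same computation as for $\mathcal E$, together with (5.10), gives

$$
\frac{d\mathcal F}{dt}\le\nu\Big[\tfrac12n_2^2+n_1n_2+3n_1(n_1+n_2)+3n_1n_2\Big]+C(\epsilon\nu+G)\mathcal F+\epsilon^{-C}\mathcal R_3\mathcal F^{1/2}.
$$

The bracket equals $3n_1^2+7n_1n_2+\frac12n_2^2$, which is at most $5.5\,(n_1^2+n_2^2)$. So, apart from the term $CG$, the growth rate of $\mathcal F^{1/2}$ is at most

$$(5.5+C\epsilon)\nu\approx6.05\,\epsilon^{m+1}.$$

The rate of $\mathcal R_3$ is larger, namely $\frac92\mu\approx6.75\,\epsilon^{m+1}$. This comparison is the reason for requiring $\max\phi<1.1$.

By (5.3), $\mathcal F(0)^{1/2}\lessapprox\mathcal R_3(0)$. Gronwall's inequality and (5.10) give $D\lessapprox\mathcal R_3$. Interpolation with (5.6) gives $\|\mathbf E\|_k\lessapprox\mathcal R_k$ for $k\le3$. This improves (5.1) and proves Theorem 5.1. ∎

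## 6. Finite-time breakdown

### 6.1. The steepened pulse breaks

No symmetry is assumed in this subsection.

**Lemma 6.1.** *Suppose $\|\mathbf E_T\|_k\le\lambda^{1/10}\mathcal R_k(T)$ for $k=0,3$. Then (1.2) has no $\mathbb H^3$ solution on $[T,T+\epsilon^2]$ with $\mathbf U(T)=\mathbf U_3(T)+\mathbf E_T$.*

*Proof.* Suppose there is one. We work in the rotating frame. Let $\Lambda$ and $\alpha$ now denote their values at $t=T$, $z=0$, so that $\alpha\sim\mu/\Lambda$ and $\mathcal R_k(T)=\Lambda^{k-5/2}$. Put

$$
l=\varsigma/\Lambda,\qquad\Sigma=\{-5l\le d\le2l,\ |z|\le\epsilon/2\},
$$

$$(\hat h,\hat{\mathbf u})=\mathbf U-\mathbf U_2,\qquad\hat{\mathbf m}=h\mathbf w-h_2\mathbf w_2=h\hat{\mathbf u}+\hat h\mathbf w_2 .$$

*Step 1: ahead of the pulse.* Let $\mathbf U^\sharp$ be the solution with data $\mathbf U_2(T)+\mathbf E_T$. Apply the standard energy estimate to $\mathbf U^\sharp-\mathbf U_2$ in the norm $\|\cdot\|_0+\Lambda^{-3}\|\cdot\|_3$. Since $|\nabla^{k+1}\mathbf U_2|\le\Lambda^k$, the growth rate is $O(1)$ as long as $|\nabla\mathbf U^\sharp|_\infty\le1$. The Gagliardo–Nirenberg inequality then gives

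$$|\nabla(\mathbf U^\sharp-\mathbf U_2)|_\infty\le\lambda^{-1/3},\qquad|\mathbf U^\sharp-\mathbf U_2|_\infty\le\Lambda^{-4/3}.$$

So $\mathbf U^\sharp$ exists on $[T,T+\epsilon^2]$ and obeys these bounds.

Near $\Gamma$, signals of $\mathbf U^\sharp$ have speed at most $3$. By Proposition 3.1(d), they satisfy

$$\dot d\le\mathbf w^\sharp\cdot\mathbf n+\sqrt{h^\sharp}\le C\big(|d|+\Lambda^{-4/3}\big).$$

Since $\Lambda^{-4/3}\ll l$, no signal from $\operatorname{supp}\mathbf P(T)$ reaches $\Sigma\cap\{d\ge l\}$ within time $\epsilon^2$. Hence $\mathbf U=\mathbf U^\sharp$ there, and

$$|\hat h|+|\hat{\mathbf u}|\lesssim\Lambda^{-4/3}\le\epsilon\alpha\qquad\text{on }\Sigma\cap\{d\ge l\}. \tag{6.1}$$

*Step 2: relative energy.* Let $\hat e=h|\hat{\mathbf u}|^2+\hat h^2$. Up to terms containing the $O(\epsilon^N)$ residual of $\mathbf U_2$,

$$\frac d{dt}\int\hat e=-\int\big(2h\,\hat{\mathbf u}\cdot\nabla\mathbf u_2\cdot\hat{\mathbf u}+\hat h^2\,\nabla\cdot\mathbf u_2\big).$$

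Consequently $\int\hat e\lesssim M\epsilon\alpha^2/\Lambda$ on the whole time interval. Put $\beta=\alpha(M/\varsigma)^{1/2}\ll1$. The average of $\hat e$ over $\Sigma$ is $O(\beta^2)$. By Cauchy–Schwarz,

$$\frac1{\epsilon l}\int_\Sigma h\lesssim1,\qquad\frac1{\epsilon l}\int_\Sigma\big(|\hat h|+|\hat{\mathbf m}|+\hat e\big)\lesssim\beta. \tag{6.2}$$

*Step 3: a Riccati inequality.* In conservation form, up to $O(\epsilon^N)$,

$$\partial_t\hat h+\nabla\cdot\hat{\mathbf m}=0,\qquad\partial_t\hat{\mathbf m}+\nabla\cdot\mathsf T=-(1+2\Omega)\hat{\mathbf m}^\perp+(\Omega+\Omega^2)\,x\,\hat h,$$

where

$$
\mathsf T=\hat{\mathbf m}\otimes\mathbf w_2+\mathbf w_2\otimes\hat{\mathbf m}-\hat h\,\mathbf w_2\otimes\mathbf w_2+\big(h_2\hat h+\tfrac12\hat h^2\big)\mathrm{Id}+h\,\hat{\mathbf u}\otimes\hat{\mathbf u}.
$$

Let $\varphi\in C^1(\mathbb R)$ equal $(\,\cdot+5)_+^2$ on $(-\infty,1]$ and vanish on $[2,\infty)$. Define

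$$
\langle F\rangle=\frac1{\epsilon l}\int_\Sigma\zeta(2z/\epsilon)F\,dx,\qquad I(t)=\big\langle\varphi(d/l)\,(2c\hat h+\hat{\mathbf m}\cdot\mathbf n)\big\rangle .
$$

The normal flux of $2c\hat h+\hat{\mathbf m}\cdot\mathbf n$ is

$$
2(c+w_n)\,\hat{\mathbf m}\cdot\mathbf n+(h_2-w_n^2)\,\hat h+\hat e_n,\qquad\hat e_n=h(\hat{\mathbf u}\cdot\mathbf n)^2+\tfrac12\hat h^2 .
$$

Since $\Gamma$ is sonic, the two linear coefficients are $O(l)$ on $\Sigma$. Derivatives of $\zeta(2z/\epsilon)$, $c$ and $\mathbf n$ are $O(1/\epsilon)$. By (6.2),

$$l\,\frac{dI}{dt}=\langle\varphi'\hat e_n\rangle+O(l\beta/\epsilon).$$

The choice $\varsigma=\epsilon^{2m+10}$ gives

$$l\beta/\epsilon\sim\alpha^2\varsigma^{1/2}\epsilon^{-3}/\mu\sim\epsilon\alpha^2.$$

On $d\le l$ we have $\varphi^2\lesssim\varphi'$. Also $|2c\hat h+\hat{\mathbf m}\cdot\mathbf n|^2\lesssim(1+h)\hat e_n$. Cauchy–Schwarz, (6.1) and (6.2) give $I^2\lesssim\langle\mathbf 1_{d\le l}\,\varphi'\hat e_n\rangle+\epsilon\alpha^2$. Therefore

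$$l\,\frac{dI}{dt}\ge c_1I^2-C\epsilon\alpha^2$$

with a constant $c_1>0$.

At $t=T$ we have $2c\hat h+\hat{\mathbf m}\cdot\mathbf n=2c^2g+O(\epsilon\alpha)$. By (4.5), $I(T)\gtrsim\alpha$. So $I$ becomes infinite within a time $\lesssim l/\alpha\sim\epsilon^{m+9}$. This is less than $\epsilon^2$, a contradiction. ∎

### 6.2. Proof of Theorem 1.1

Take $\mathbf U_0=\mathbf U_3(0)$. It is smooth and equals $(1,0)$ outside a compact set. We have $\|\mathbf P(0)\|_m\lessapprox A(0)\lambda^m=\lambda^{-1}$, so Proposition 3.1(a) gives the bound on the $H^m$ norm.

By Theorem 5.1, the solution satisfies the hypothesis of Lemma 6.1 with strict inequalities. Hence

$$T<T^*\le T+\epsilon^2,\qquad T=\big(\tfrac13+o(1)\big)\,mL\,\epsilon^{-m-1}\ln(1/\epsilon).$$

By continuous dependence on $[0,T]$, that hypothesis also holds for all data sufficiently close to $\mathbf U_0$ in $H^3$. ∎

### 6.3. Proof of Theorem 1.2

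Write the data of Theorem 1.1 as $(1,0)+\mathbf Y$, with $\mathbf Y$ supported in $|x|\le\rho$, and put $T_1=T+1$. There is $\gamma>0$ such that the following two statements hold whenever $\|\mathbf Y'\|_3<\gamma$.

- The datum $(1,0)+\mathbf Y+\mathbf Y'$ has life span less than $T_1$.
- The datum $(1,0)+\mathbf Y'$ has a solution $\mathbf U'$ on $[0,T_1]$ with signal speeds at most $2$.

We claim that any datum equal to such a $(1,0)+\mathbf Y+\mathbf Y'$ on $|x|\le\rho+5T_1$ has $T^*\le T_1$. Otherwise its solution would coincide with $\mathbf U'$ on the annulus $\rho+2T_1<|x|<\rho+3T_1$ for $t\le T_1$. Using this solution inside the annulus and $\mathbf U'$ outside, we would obtain a solution on $[0,T_1]$ with datum $(1,0)+\mathbf Y+\mathbf Y'$. That is impossible.

It follows that any datum equal to $(1,0)+\mathbf Y$ on $|x|\le\rho+6T_1$ is an interior point of $\{T^*<\infty\}$. Indeed, for a small perturbation of it, take $\mathbf Y'$ to be a cutoff of the perturbation.

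Finally, approximate any element of $\mathbb H^m$ by one equal to $(1,0)$ outside a compact set, and add a sufficiently distant translate of $\mathbf Y$. By translation invariance, the result is an interior point of $\{T^*<\infty\}$. Since $\|\mathbf Y\|_m\lesssim\epsilon^{1/2}$ is arbitrarily small, such points are dense. ∎

## 7. Appendix. Separating vorticity from waves

We prove Lemma 5.3. An operator has *order $j$ and size $\beta$* if it maps $H^k$ to $H^{k-j}$ with norm $O(\beta)$, for each of the finitely many $k$ needed below. All operators in this section commute with rotations.

**Step 1: coordinates.** Write $\mathbf V=(W,\xi)$ with $W=(p,\mathbf v)$. The linearization at rest,

$$\mathcal M_0W=(\nabla\cdot\mathbf v,\ \nabla p+\mathbf v^\perp),$$

is skew-adjoint. The orthogonal projection onto its kernel is

$$\Pi W=(1,\nabla^\perp)(\Delta-1)^{-1}(\operatorname{curl}\mathbf v-p).$$

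On the range of $1-\Pi$, the operator $\mathcal M_0$ has the inverse $(\Delta-1)^{-1}\mathcal M_0$, of order $-1$.

Put $Y=(1-\Pi)W$. Since $\operatorname{curl}\mathbf v-p=(q_1-1)p+h_1\xi+\mathcal C\mathbf V$, a Neumann series gives

$$W=Y+\mathcal T(\xi,Y)+\mathcal T'\mathcal C\mathbf V.$$

Here $\mathcal T$ and $\mathcal T'$ have order $-1$, size $1$, and range in $\ker\mathcal M_0$. Thus $(\xi,Y)$ are coordinates on $\ker\mathcal C$. A direct computation gives $\mathcal C\mathcal M=0$, so this space is invariant under $\mathcal M$.

By Proposition 3.1(b), the equation $\partial_t\mathbf V+\mathcal M\mathbf V=\mathbf S$ implies

$$
\begin{aligned}
\partial_t\xi+\mathcal A_{11}\xi+\mathcal A_{12}Y&=S_3+O_{L^2}\big(\epsilon^2\|\mathcal C\mathbf V\|_0\big),\\
\partial_tY+\mathcal M_0Y+\mathcal A_{21}\xi+\mathcal A_{22}Y&=(1-\Pi)(S_1,S_2)+O_{L^2}\big(\epsilon^2\|\mathcal C\mathbf V\|_0\big).
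\end{aligned} \tag{7.1}
$$

All $\mathcal A_{ij}$ have size $\epsilon^2$. The diagonal ones have order $1$, and the off-diagonal ones have order $0$.

**Step 2: decoupling.** Consider the operator equations

$$
\begin{aligned}
\mathcal M_0\mathcal X&=\mathcal X\mathcal A-\mathcal A_{21}-\mathcal A_{22}\mathcal X,\qquad\mathcal A:=\mathcal A_{11}+\mathcal A_{12}\mathcal X,\\
\mathcal Y\mathcal M_0&=\mathcal A\mathcal Y-\mathcal A_{12}-\mathcal Y(\mathcal A_{22}-\mathcal X\mathcal A_{12}).
\end{aligned} \tag{7.2}
$$

Solve the first and then the second by iteration, starting from zero and inverting $\mathcal M_0$. Each iterate has order $-1$, and each successive difference gains a factor $\epsilon^2$. After $N$ steps we have $\mathcal X,\mathcal Y$ of order $-1$ and size $\epsilon^2$. They satisfy (7.2) up to errors of order $0$ and size $\epsilon^N$.

Define

$$\xi^\natural=\xi+\mathcal Y(Y-\mathcal X\xi).$$

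Substituting (7.2) into (7.1) gives $\partial_t\xi^\natural+\mathcal A\xi^\natural=S^\natural$, where

$$
\|\xi^\natural-\xi\|_1\lesssim\epsilon^2\|\mathbf V\|_0,\qquad\|S^\natural-S_3\|_0\lesssim\epsilon^2\big(\|\mathbf S\|_{-1}+\|\mathcal C\mathbf V\|_0\big)+\epsilon^N\|\mathbf V\|_0. \tag{7.3}
$$

**Step 3: the invariant.** Put

$$\mathcal E_1(W)=\int\tfrac12\big(p^2+h_1|\mathbf v|^2\big)+p\,\mathbf u_1\cdot\mathbf v.$$

By (5.5) and (3.1), the derivative of $\mathcal Z(\xi)-\mathcal E_1(W)$ in the direction $\mathcal M\mathbf V$ is

$$\int(\kappa\,\partial_rq_1+h_1^2u_1)\,\xi\,\mathbf v\cdot e_r=O(\epsilon^N)\|\mathbf V\|_0^2 .$$

Let $\mathcal B\xi=\mathcal X\xi+\mathcal T(\xi,\mathcal X\xi)$, an operator of order $-1$ and size $1$. The first equation of (7.2) and the invariance of $\ker\mathcal C$ give

$$\mathcal M(\mathcal B\xi,\xi)=(\mathcal B\mathcal A\xi,\mathcal A\xi)+O_{L^2}(\epsilon^N\|\xi\|_0).$$

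Hence the derivative of $\mathcal Z(\xi)-\mathcal E_1(\mathcal B\xi)$ in the direction $\mathcal A\xi$ is $O(\epsilon^N)\|\xi\|_0^2$.

Moreover, $\mathcal A$ vanishes on radial functions. To see this, consider the reflection

$$(p,v_r,v_\theta,\xi)(r,\theta)\mapsto(p,-v_r,v_\theta,\xi)(r,-\theta).$$

It commutes with $\mathcal C$ and $\Pi$, and it anticommutes with $\mathcal M$ and $\mathcal M_0$. So it commutes with $\mathcal X$ and anticommutes with $\mathcal A$. But it fixes radial functions, and $\mathcal A$ preserves them.

Let the subscript $\ne$ denote the non-radial part, and define

$$\mathcal Z^\natural(\mathbf V)=\mathcal Z(\xi^\natural)-\mathcal E_1(\mathcal B\xi^\natural_{\ne}).$$

Treating the radial and non-radial parts separately, we obtain

$$
\frac d{dt}\mathcal Z^\natural=\int\kappa\,\xi^\natural S^\natural+O\big(\|\xi^\natural_{\ne}\|_{-1}\|S^\natural\|_{-1}+\epsilon^N\|\mathbf V\|_0^2\big). \tag{7.4}
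$$

Finally, $\xi_{\ne}$ is supported in $r\le2R$ and contains only angular modes of modulus at least $M$. Poincaré's inequality in $\theta$, applied to a test function, gives

$$\|\xi_{\ne}\|_{-1}\le\frac{2R}M\|\xi\|_0=2\epsilon\|\xi\|_0 .$$

Therefore $\|\xi^\natural_{\ne}\|_{-1}\lesssim\epsilon\|\mathbf V\|_0$. Both assertions of Lemma 5.3 now follow from (7.3) and (7.4). ∎
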